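# Nesterov Acceleration Reaches the Message-Passing Threshold in the Spiked Matrix-Tensor Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the spiked matrix-tensor model, gradient descent is predicted to need a much stronger signal than approximate message passing. Numerical integration of dynamical mean field equations has suggested that momentum leaves this gap unchanged. We prove that Nesterov acceleration closes it for every odd tensor order. When the product of the learning rate and the strength of the spherical penalty slightly exceeds $2/3$, the iterates stay near the sphere and start to rotate, and the rotation averages out the tensor. From a random initialization the algorithm then recovers the signal in polylogarithmically many steps, for every matrix noise $\Delta_2<1$ and every tensor noise. For $\Delta_2>1$, no gradient-based algorithm succeeds in that time.

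## 1 Introduction

Non-convex losses in high dimension are usually minimized by local methods, most often with the momentum terms of Polyak [1] or Nesterov [2]. Momentum is known to shorten the running time in many convex problems. It is less clear whether it can enlarge the set of random instances that get solved.

The spiked matrix-tensor model [3] is a standard test case. A signal is observed through a matrix with noise $\Delta_2$ and a tensor of order $p$ with noise $\Delta_p$. Approximate message passing (AMP) correlates with the signal when $\Delta_2<1$. Physics arguments and numerics [4, 5] place the threshold of gradient flow at

$$\Delta_2^{\rm GF}=\frac{\sqrt{\Delta_p^2+4(p-1)\Delta_p}-\Delta_p}{2(p-1)}, \tag{1}$$

which is smaller than $1$ and vanishes as $\Delta_p\to0$. Sarao Mannelli and Urbani [6] heuristically derived dynamical mean field theory (DMFT) equations for heavy ball and Nesterov acceleration. Integrating them for $p=3$, they found the same threshold as for gradient descent.

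DMFT has since been made rigorous for broad classes of first-order methods [7, 8, 9]. These results cover bounded times, which are too short for recovery from a random start. Such recovery has been proved for the matrix alone [10], and for the tensor alone at diverging signal strength [11].

Our main contribution is a proof that the Nesterov iteration of [6], with the same loss and initialization, reaches the AMP threshold for odd $p$ (Theorem 1).

- With a learning rate of order $(\log N)^{-1/2}$, or a slowly decaying one that does not depend on $N$, it succeeds for all $\Delta_2<1$.
- With a constant learning rate it succeeds in $O(\log N)$ steps below a noise level independent of $\Delta_p$. This already improves on (1) by an unbounded factor.

Our second result is a matching lower bound (Theorem 2). The numerics of [6] are not contradicted. The learning rate $\alpha$ and penalty $\mu$ reported there give $\alpha\mu=0.1$, and the new regime begins at $\alpha\mu=2/3$.

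It is known that one can do better than gradient flow by down-weighting or postponing the tensor [3, 12], or by averaging the gradient over replicas [13]. Here a standard algorithm does the averaging by itself. The mechanism starts from the period-two oscillation at the edge of stability [14], which we show pumps angular momentum into the iterates. Angular momentum was used for the continuous Nesterov flow by Ryu [15]. Our escape argument adapts the two-trajectory coupling of Jin et al. [16], and the lower bound is in the style of the query arguments of [17, 18].

Section 2 defines the model. Section 3 states the effective dynamics and Section 4 derives it. Section 5 determines the threshold. Three shorter proofs are in the supplemental material (SM).

## 2 Model definition

We divide the vectors of [6] by $\sqrt N$, which leaves $\alpha$ and $\mu$ unchanged. The signal $x^*$ is uniform on the unit sphere of $\mathbb R^N$. With $\lambda=1/\Delta_2$, the rescaled observations are

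$$Y=\lambda\,x^*x^{*\top}+\sqrt\lambda\,W,\qquad T=\frac{(x^*)^{\otimes p}}{\Delta_p}+\sqrt{\frac p{N\Delta_p}}\;\Xi .$$

Here $W$ is a GOE matrix with off-diagonal variance $1/N$, and $\Xi$ is a standard Gaussian vector in the space of symmetric tensors. The cost is

$$\mathcal H(x)=-\tfrac12\langle x,Yx\rangle-\tfrac1p\langle T,x^{\otimes p}\rangle+\tfrac\mu4(|x|^2-1)^2 .$$

Its noise has covariance $Q(\langle x,x'\rangle)/N$, where $Q(z)=z^2/(2\Delta_2)+z^p/(p\Delta_p)$ as in [5, 6].

Put $g_p(x)=T[x^{\otimes(p-1)}]$, $g(x)=Yx+g_p(x)$ and $\kappa=\alpha\mu$. **Nesterov acceleration** starts from an independent uniform unit vector $x_0=y_0=u$ and iterates

$$\begin{aligned}x_{t+1}&=y_t-\alpha\nabla\mathcal H(y_t)=c_ty_t+\alpha g(y_t), & c_t&=1-\kappa(|y_t|^2-1),\\ y_{t+1}&=x_{t+1}+\beta_t(x_{t+1}-x_t), & \beta_t&=t/(t+3).\end{aligned}\tag{2}$$

Let $\ell_1\ge\dots\ge\ell_N$ be the eigenvalues of $Y$, and $v$ its top unit eigenvector. We use the following standard facts [19, 20], with limits in probability.

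- The empirical spectrum of $Y$ tends to the semicircle law $\rho_{\rm sc}$ on $[-2\sqrt\lambda,2\sqrt\lambda]$, and $\|W\|\to2$.
- If $\lambda>1$, then $\ell_1\to\lambda+1$, $\ell_2\to2\sqrt\lambda$ and $\langle v,x^*\rangle^2\to1-\Delta_2$. If $\lambda<1$, then $\ell_1\to2\sqrt\lambda$.
- The operator norm of $T$ is bounded with high probability (w.h.p.). Hence $g$ and its derivatives are bounded on balls, uniformly in $N$.

**Conventions.** Except in Theorem 2, $p\ge3$ is odd and $\lambda>1$. Constants $C$ may depend on $p,\kappa,\Delta_2,\Delta_p$, but not on $N$ or $\alpha$. The symbol $o(1)$ refers to $N\to\infty$ followed by $\alpha\to0$, or to $N\to\infty$ with $\alpha\asymp(\log N)^{-1/2}$. A quantity is *negligible* if it is bounded by a negative power of $N$. It stays negligible after multiplication by any fixed power of $1/\alpha$.

## 3 Effective dynamics

Write $a\wedge b=ab^\top-ba^\top$, normed so that an orthonormal pair has norm one. Up to rotations, a state $(x,y)$ is described by its *shape*

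$$G=(q,s,w)=(|y|^2,\ \langle x,y\rangle,\ |x\wedge y|^2).$$

If $w>0$, the equations $y=\sqrt q\,e$ and $x=(se-\sqrt w f)/\sqrt q$ define an orthonormal pair $(e,f)$. We encode it as the complex *frame* $\psi=(e-if)/\sqrt2$, so that $\psi^*\psi=1$ and $\psi^\top\psi=0$. The projector on its plane is $P$, and $P^\perp=I-P$.

**Nesterov acceleration.** By (2), the angular momentum $J_t=x_t\wedge y_t$ satisfies

$$J_{t+1}=\beta_t\big(c_tJ_t+\alpha\,x_t\wedge g(y_t)\big).\tag{3}$$

At fixed $\kappa$, with $\alpha=0$ and $\beta_t=1$, the shape evolves by the closed map

$$F(q,s,w)=\Big(\frac{(2cq-s)^2+w}{q},\ c(2cq-s),\ c^2w\Big),\qquad c=1-\kappa(q-1).$$

The state of rest $G_0=(1,1,0)$ becomes radially unstable at $\kappa=2/3$.

**Lemma 1** (SM A). *For all small $\delta=\kappa-2/3>0$ the following hold, and all the orbits involved stay within $O(\sqrt\delta)$ of $G_0$.*

1. *$F$ has a 2-cycle $\mathcal C_0$ in the plane $w=0$. Within that plane it is linearly stable and attracts all points near $G_0$ that are off the local stable manifold of $G_0$. The product of its two values of $c$ exceeds $1$.*
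2. *$F$ has a linearly stable 2-cycle $\mathcal C_*$ with $w>0$. On it $c=e^{\pm h}$, and two steps rotate the state in its plane by an angle $\varphi>0$, where*
$$\kappa+1=\frac{\sinh(5h/2)}{\sinh(3h/2)},\qquad \cos\varphi=2-\cosh h .$$
3. *Every point near $\mathcal C_0$ with $w>0$ is attracted to $\mathcal C_*$.*

Fix a point $G_*\in\mathcal C_*$. From now on $\kappa\in(2/3,\kappa_1)$. We take $\kappa_1=\kappa_1(p)$ so close to $2/3$ that Lemma 1 applies, $p\varphi<2\pi$, $\cos\varphi>0.99$, and $|x|,|y|$ stay within $1/(100p)$ of $1$ along these orbits.

The radial instability must be excited. Its initial amplitude is governed by the recursion

$$\bar\xi_{t+1}=(1-2\kappa)\bar\eta_t+Q''(1)z_t-\kappa Q'(1)z_t^2,\qquad \bar\eta_{t+1}=(1+\beta_t)\bar\xi_{t+1}-\beta_t\bar\xi_t,\tag{4}$$

with $z_t=t(t+7)/8$ and $\bar\xi_0=\bar\eta_0=0$. Call $\kappa$ *exceptional* if this solution is $O(t^4)$. The exceptional values form a discrete subset of $(2/3,\infty)$ (SM B), and we exclude them.

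In the next statement and its proof, a dot denotes the derivative with respect to $u$ in the direction $v$.

**Proposition 2** (onset of rotation). *For a large constant $C_0$, w.h.p. the following hold at one of the two times $t_0\in\lceil C_0\log(1/\alpha)\rceil+\{0,1\}$.*

1. *$G_{t_0}=G_*+o(1)$, and all earlier iterates have norm in $[0.99,1.01]$.*
2. *The plane is within $o(1)$ of ${\rm span}\{u,\ AYu+A'g_p(u)\}$ for some $A,A'\in[\frac12,2]$.*
3. *$\dot G_{t_0}$ is negligible, $|\dot\psi_{t_0}|\le C$, and $|\langle v,\dot\psi_{t_0}\rangle|\ge\frac12$.*

After $t_0$ the state turns quickly within its plane, while the plane moves slowly.

**Proposition 3** (slow motion). *Let $t=t_0+2n$. There is a change of variables $(G_t,\psi_t)\mapsto(G_*+Z_n,\ e^{i\vartheta_n}\chi_n)$, $O(\alpha)$-close to the identity in $C^1$, such that $\chi_n$ is a frame, $\vartheta_0=0$, and*

$$\begin{aligned}\chi_{n+1}&=\chi_n+\alpha V(\chi_n)+\alpha R_n,\qquad V(\chi)=\gamma\,P^\perp Y\chi,\\ Z_{n+1}&=\mathcal S_n(Z_n)+\alpha R'_n,\\ \vartheta_{n+1}&=\vartheta_n+\varphi_n(Z_n)+\alpha\Theta(\chi_n).\end{aligned}\tag{5}$$

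*Here $P$ projects on the plane of $\chi$. With $\varepsilon_n=\alpha+1/t+|Z_n|$:*

- *$\gamma\in\mathbb C$ depends only on $\kappa$, and $\gamma_R:={\rm Re}\,\gamma=\cosh h$;*
- *$\mathcal S_n$ is a uniform contraction near $0$ in a fixed norm, with $|\mathcal S_n(0)|\le C/t$;*
- *$\varphi_n$ and $\Theta$ are real and $C$-Lipschitz, with $\varphi_n=\varphi+O(\varepsilon_n)$ and $|\Theta|\le C$;*
- *$R_n,R_n'$ are bounded by $C\varepsilon_n$, are $C\varepsilon_n$-Lipschitz in $(\chi,\vartheta)$, and are $C$-Lipschitz in $Z$.*

The tensor does not appear in $V$. Contraction gives $|Z_{n+1}|\le\rho|Z_n|+C(\alpha+1/t)$ for some $\rho<1$. So the description holds for all $n$, and

$$\sup_n\varepsilon_n=o(1),\qquad\sum_{n\le M}\varepsilon_n^2\le C(1+\alpha^2M).\tag{6}$$

**Heavy ball momentum and gradient descent.** For heavy ball with parameter $\beta\in[0,1)$, the analogue of (3) is

$$x_t\wedge x_{t+1}=\beta\,x_{t-1}\wedge x_t+\alpha\,x_t\wedge g(x_t).$$

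The factor $c_t$ is absent. For bounded iterates the angular momentum stays $O(\alpha/(1-\beta))$, whatever $\kappa$ is. The rotation is therefore due to Nesterov's look-ahead.

## 4 Derivation of the effective dynamics for Nesterov acceleration

Steps 1–3 prove Proposition 2, and Step 4 proves Proposition 3.

Given $(Y,u,x^*)$, the vector $g_p(u)$ is Gaussian with negligible mean and covariance $(I+(p-1)uu^\top)/(N\Delta_p)$. Thus $u$, $Yu$ and $g_p(u)$ have negligible mutual inner products, and their squared norms tend to $1$, $1/\Delta_2$ and $1/\Delta_p$.

### Step 1: the radius starts to oscillate

Write $x_t=(1+\xi_t)u+x_t^\perp$ and $y_t=(1+\eta_t)u+y_t^\perp$, with the last terms orthogonal to $u$. Let $\zeta_t=(\xi_t,\eta_t)$ and fix a small $\epsilon>0$. While $|\zeta_t|\le\epsilon$ and

$$|y_t^\perp|\le C\alpha(1+t)^2,\tag{7}$$

equation (2) gives

$$\xi_{t+1}=(1-2\kappa)\eta_t+O(\eta_t^2)+\alpha^2k_t,\qquad \alpha^2k_t=\alpha\langle u,g(y_t)\rangle-\kappa(1+\eta_t)|y_t^\perp|^2,$$

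with $|k_t|\le C(1+t)^4$. At fixed $t$, induction gives $y_t^\perp=\alpha z_tg(u)+o(\alpha)$. Hence $k_t\to Q''(1)z_t-\kappa Q'(1)z_t^2$, and $\zeta_t/\alpha^2$ tends to the solution $\bar\zeta_t$ of (4).

As $t\to\infty$, the linear part of (4) tends to a matrix with characteristic polynomial

$$\Lambda^2-(1-2\kappa)(2\Lambda-1).\tag{8}$$

One root is below $-1$ and the other lies in $(0,1)$. Let $\zeta^+$ and $\zeta^-$ be the corresponding coordinates.

For large $t$ and $C'$, the condition $|\bar\zeta_t^+|\ge\max(|\bar\zeta_t^-|,C't^4)$ propagates to $t+1$ and forces geometric growth, with $\bar\zeta^-_t/\bar\zeta^+_t\to0$. If it failed at all large times, contraction of $\bar\zeta^-$ would give $\bar\zeta_t=O(t^4)$, which we have excluded. Therefore, at some large fixed time,

$$|\zeta_t^+|\ge\max(|\zeta_t^-|,C'\alpha^2t^4).$$

For small $\epsilon$ this condition also propagates in the nonlinear recursion, with geometric growth.

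To close the induction we check (7). Since $\beta_t\le1$,

$$|y_t^\perp|\le C\sum_{k<t}(t-k)\big(\alpha+|c_k-1|\,|y_k^\perp|\big).$$

Geometric growth gives $\sum_{k<t}(t-k)|c_k-1|\le C\epsilon+o(1)$, and (7) follows.

So $|\zeta_t|$ first exceeds $\epsilon$ at a time $t_1=O(\log(1/\alpha))$, with $t_1\to\infty$. At that time $|\zeta^+|\ge|\zeta^-|$ and $w=o(1)$. By Lemma 1(1), $G_{t_1}$ is within $o(1)$ of a fixed compact subset of the planar basin of $\mathcal C_0$.

### Step 2: the oscillation creates rotation

Define $j_0=0$ and $j_{t+1}=\beta_t(c_tj_t+\alpha)$. For $t\ge2$ we have $j_t\ge\alpha/4$, and we set $\Omega_t=J_t/j_t$. By (3),

$$\Omega_{t+1}=(1-\nu_t)\Omega_t+\nu_t\,x_t\wedge g(y_t),\qquad\nu_t=\frac\alpha{c_tj_t+\alpha},\quad\nu_1=1.\tag{9}$$

Thus $\Omega_t$ is a convex combination of past torques, and $w_t\le Cj_t^2$. Step 1 gives $j_{t_1}\le C\alpha t_1$.

From $t_1$ on, $G_{t+1}=F(G_t)+o(1)$. After boundedly many steps the shape is near $\mathcal C_0$. It remains there while $w$ is below a small constant $w_0$. During this period $j_t$ grows by a fixed factor every two steps, by Lemma 1(1).

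Let $t_2=O(\log(1/\alpha))$ be the first time that $j_t\ge\sqrt\alpha$. Before $t_2$ the iterates turn by $O(\sqrt\alpha)$ per step, so they stay within $o(1)$ of multiples of $u$. Equation (9) then gives

$$\Omega_t=u\wedge\big(A_tYu+A_t'g_p(u)\big)+o(1),\qquad A_t,A_t'\in[\tfrac12,2].$$

In particular $|\Omega_t|\ge1/C$.

After $t_2$ we have $\nu_t=O(\sqrt\alpha)$, so $\Omega_t$ changes by $o(1)$ in $O(\log(1/\alpha))$ steps. Hence $w_t\asymp j_t^2$, and $w_t$ reaches $w_0$ within that time. The shape is then in a fixed compact subset of the basin of $\mathcal C_*$, by Lemma 1(3). It converges to $\mathcal C_*$ up to $o(1)$, with $w_t$ and $j_t$ bounded below. This proves parts 1 and 2.

### Step 3: dependence on the initial condition

We first show that $\langle v,a\rangle$ and $\langle a,\dot b\rangle$ are negligible for $a,b\in\{x_t,y_t\}$ and $t\le t_0$. Each has the form $\langle v,z\rangle$, with $z=a$ or $z=(\partial b/\partial u)^\top a$.

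Let $z^0$ be the same vector computed with the spikes removed from $Y$ and $T$. All vectors in the forward and adjoint recursions for $z^0$ are independent of $x^*$. Their normalized overlaps with $x^*$ are therefore negligible. The spikes act on these vectors only through those overlaps, and each step amplifies errors by a bounded factor. Since $C^{t_0}$ is at most a power of $1/\alpha$, the difference $z-z^0$ is negligible.

The eigenvalue equation for $v$ gives

$$\langle v,z^0\rangle=\lambda\langle v,x^*\rangle\sum_{k\ge0}\ell_1^{-k-1}\big\langle x^*,(\sqrt\lambda W)^kz^0\big\rangle .$$

W.h.p. $\ell_1\ge\|\sqrt\lambda W\|+1/C$. So the right side is dominated by a series whose expectation over $x^*$ is $O(|z^0|/\sqrt N)$. This proves the claim.

It follows that $G_t,c_t,j_t,\nu_t$ and $|\Omega_t|$ have negligible derivatives. The components of $v,\dot e,\dot f$ in the plane are negligible too. We drop negligible terms for the rest of this step. From $\Omega=|\Omega|\,e\wedge f$ we get

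$$|\dot\Omega|^2=|\Omega|^2\big(|\dot e|^2+|\dot f|^2\big),\qquad|\dot\Omega v|^2=|\Omega|^2\big(\langle v,\dot e\rangle^2+\langle v,\dot f\rangle^2\big).\tag{10}$$

By (2), $e_{t+1}=(1+O(j_t))e_t+O(j_t)f_t+O(\alpha)g(y_t)$, and the scalar coefficients have negligible derivatives. Differentiating this relation and (9) gives

$$|\dot e_{t+1}-\dot e_t|\le Cj_t(|\dot e_t|+|\dot f_t|),\qquad\dot\Omega_{t+1}=(1-\nu_t)\dot\Omega_t+\nu_t\,O(|\dot e_t|+j_t|\dot f_t|).$$

Up to $t_2$ we have $j_t=O(\sqrt\alpha)$. The second relation and (10) then give $|\dot f_t|\le C\max_{k\le t}|\dot e_k|$. The first gives $\dot e_{t_2}=v+o(1)$.

Between $t_2$ and $t_0$, the increments of $\dot\Omega_t$ are $O(\sqrt\alpha\,|\dot\Omega_t|)$. Hence $|\dot\Omega_{t_0}|\le C$ and $|\dot\Omega_{t_0}v|\ge|\Omega_{t_0}|-o(1)$. By (10), this proves part 3.

### Step 4: averaging over the rotation

One step of (2) equals the step with $\alpha=0$ applied to the pair $(x,\ y+\alpha g(y)/c)$. The step with $\alpha=0$ changes the shape and multiplies $\psi$ by a phase that depends only on the shape and on $\beta_t$.

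Consider the displacement of $y$ to first order in $\alpha$. Its in-plane part changes the shape and the phase by $\alpha$ times polynomials of degree at most $p$ in $(\psi,\bar\psi)$. Its normal part moves $e$ by $\alpha P^\perp g(y)/(c\sqrt q)$. Since $x$ is fixed, it moves $f$ by $s/\sqrt w$ times the same vector. So it moves $\psi$ by

$$\alpha\,\frac{1-is/\sqrt w}{c\sqrt{2q}}\;P^\perp g\Big(\sqrt{q/2}\,(\psi+\bar\psi)\Big).\tag{11}$$

Two steps near $G_*$ therefore take the form

$$G^+=F_n(G)+\alpha X^G(\psi)+\alpha\mathcal O,\qquad\psi^+=e^{i\varphi_n(G-G_*)}\big[\psi+\alpha X^\psi(\psi)+\alpha\mathcal O\big].$$

Here $F_n$ and $\varphi_n$ are the two-step map and angle at $\alpha=0$. The fields $X^G,X^\psi$ are the first-order terms at $G=G_*$ and $\beta=1$. The symbol $\mathcal O$ denotes a smooth function, with derivative bounds independent of $N$, that vanishes when $\alpha=0$, $G=G_*$ and $\beta_t=\beta_{t+1}=1$. By Taylor's theorem, such functions obey the bounds claimed for $R_n$ and $R_n'$.

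First substitute $G=G_*+Z+\alpha\hat G(\psi)$, where

$$\hat G(\psi)=\sum_{k\ge1}\mathsf D^{k-1}X^G(e^{-ik\varphi}\psi),\qquad\mathsf D=D(F\circ F)(G_*).$$

The series converges by Lemma 1(2), and $\hat G(e^{i\varphi}\psi)=\mathsf D\hat G(\psi)+X^G(\psi)$. This removes $X^G$ and gives the equation for $Z$, with $\mathcal S_n(Z)=F_n(G_*+Z)-G_*$. It also adds to $X^\psi$ a term $i\psi$ times a real polynomial of degree at most $p$. Call the resulting field $X$.

Next expand $e^{-i\vartheta}X(e^{i\vartheta}\psi)=\sum_{|k|\le p}e^{ik\vartheta}X_k(\psi)$. Since $0<p\varphi<2\pi$, we may define

$$U=\sum_{k\ne0}\frac{X_k}{e^{ik\varphi}-1},\qquad\text{so that}\qquad e^{-i\varphi}U(e^{i\varphi}\psi)-U(\psi)=X(\psi)-X_0(\psi).$$

The field $U$ is an average of rotated copies of $X$ against a real kernel, so it is tangent to the manifold of frames. Let $\tilde\psi$ be the orthonormalization of $\psi-\alpha U(\psi)$. Then

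$$\tilde\psi^+=e^{i\varphi_n(Z)}\big[\tilde\psi+\alpha X_0(\tilde\psi)+\alpha\mathcal O\big].$$

It remains to compute $X_0$. Because $p$ is odd, $g_p$ is an even function. Its contribution to (11), multiplied by $e^{-i\vartheta}$, changes sign under $\vartheta\mapsto\vartheta+\pi$ and so averages to zero. Of the matrix contribution, only the term $Y\psi$ survives. Hence

$$X_0=\gamma P^\perp Y\psi+i\Theta(\psi)\psi,\qquad\gamma=\sum_{G\in\mathcal C_*}\frac{1-is/\sqrt w}{2c},$$

with $\Theta$ real and invariant under phases. In particular $\gamma_R=\cosh h$. Define $\vartheta_n$ by the last line of (5) and put $\chi_n=e^{-i\vartheta_n}\tilde\psi_t$. This proves Proposition 3. ∎

## 5 Algorithmic threshold

Define $\Delta_*(\kappa)\in(0,1)$ by $\Delta_*^{-1/2}+\Delta_*^{1/2}-2=300|\gamma|/\gamma_R$. It depends on neither $p$ nor $\Delta_p$.

**Theorem 1.** *Let $p\ge3$ be odd, $\Delta_p>0$ and $\Delta_2<1$. Let $\kappa\in(2/3,\kappa_1)$ lie outside the discrete exceptional set. There are $\alpha_0,C>0$ such that, in each of the cases below, Nesterov acceleration from a uniform start w.h.p. satisfies*

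$$\max_{t\le t_{\max}}\frac{\langle x_t,x^*\rangle}{|x_t|}\ \ge\ 0.99\sqrt{1-\Delta_2},$$

*and all its iterates have norm in $[0.99,1.01]$.*

| | Matrix noise | Learning rate | Penalty | $t_{\max}$ |
|---|---|---|---|---|
| (a) | $\Delta_2<\Delta_*(\kappa)$ | any fixed $\alpha\le\alpha_0$ | $\kappa/\alpha$ | $C\alpha^{-1}\log N$ |
| (b) | $\Delta_2<1$ | $\alpha=\alpha_0/\sqrt{\log N}$ | $\kappa/\alpha$ | $C(\log N)^{3/2}$ |
| (c) | $\Delta_2<1$ | $\alpha_t=\min(\alpha_0,t^{-2/5})$ | $\kappa/\alpha_t$ | $C(\log N)^{5/3}$ |

**Theorem 2** (SM C). *Let $p\ge3$, $\Delta_p>0$ and $\Delta_2>1$. Suppose a randomized algorithm is given $Y$, evaluates $g_p$ at $o(N^{(p-2)/(p-1)})$ adaptively chosen points, and outputs a unit vector $\hat x$. Then $\langle\hat x,x^*\rangle\to0$ in probability.*

Theorem 2 covers all three algorithms of [6], with any parameters. So for odd $p$, the threshold of tuned Nesterov acceleration in polylogarithmic time is exactly $\Delta_2=1$. For comparison, (1) gives $1/2$ at $p=3$ and $\Delta_3=1$.

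We prove (a) and (b) first, and treat (c) at the end. For a frame $\chi$, write

$$Y\chi=\mathcal E\chi+D\bar\chi+r,\qquad\mathcal E=\chi^*Y\chi,\quad D=\chi^\top Y\chi,\quad r=P^\perp Y\chi .$$

Let $b=|Y\chi-\mathcal E\chi|$. Then $V=\gamma r$ and $|D|\le b$.

### The averaged flow

**Lemma 4.** *W.h.p. the flow $d\chi/d\tau=V(\chi)$ has the following properties, with $L$ and $L'$ independent of $N$ and $\alpha$.*

1. *For every $\eta>0$ there is $L$ such that, from a frame as in Proposition 2(2), $\mathcal E(\chi(L))\ge2\sqrt\lambda-\eta-o(1)$.*
2. *For all $a_0,\epsilon>0$ there is $L'$ such that, if $|\langle v,\chi(0)\rangle|\ge a_0$, then $|Pv|^2\ge1-\epsilon$ at some time $\tau\le L'$.*

*Proof.* Let $E$ be the real $N\times2$ matrix of the frame. Put $B=E^\top YE$ and $\mathsf R=YE-EB$. The flow is $E'=\mathsf R\Gamma$, where $\Gamma$ is $\gamma_RI$ plus an antisymmetric matrix and $\|\Gamma\|=|\gamma|$. Hence

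$$B'=\Gamma^\top\mathsf R^\top\mathsf R+\mathsf R^\top\mathsf R\,\Gamma,\qquad\mathcal E'=\tfrac12{\rm tr}B'=\gamma_R\|\mathsf R\|_F^2 .$$

So $\mathcal E$ is nondecreasing. Since it is bounded, $\int_0^\infty\|B'\|\,d\tau\le C$.

(1) By continuous dependence on the initial frame, we may start exactly in ${\rm span}\{u,AYu+A'g_p(u)\}$. The joint spectral measure of these two vectors with respect to $Y$ is within $o(1)$, in bounded-Lipschitz distance, of

$$\begin{pmatrix}1&A\ell\\A\ell&A^2\ell^2+A'^2/\Delta_p\end{pmatrix}\rho_{\rm sc}(d\ell).$$

This density is uniformly positive definite, and it remains so after orthonormalization.

In the eigenbasis of $Y$, a row of $E$ with eigenvalue $\ell$ is propagated by the solution of $\Phi_\ell'=\Phi_\ell(\ell-B)\Gamma$, $\Phi_\ell(0)=I$. At time $L$ this matrix is Lipschitz in $\ell$, and its determinant is $\exp\big(2\gamma_R\int_0^L(\ell-\mathcal E)\big)$. Using $\|\Phi\|_F^2\ge2\det\Phi$, we get

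$$2=\|E(L)\|_F^2\ge\frac1C\int\exp\Big(2\gamma_R\int_0^L(\ell-\mathcal E)\,d\tau\Big)\rho_{\rm sc}(d\ell)-o(1),$$

with $C$ independent of $L$. If $\mathcal E(\chi(L))<2\sqrt\lambda-\eta$, the eigenvalues within $\eta/2$ of the edge contribute a fixed multiple of $e^{\gamma_R\eta L}$. This is impossible for large $L$.

(2) Let $a=v^\top E$ and $S=\ell_1-B$, so that $|a|=|Pv|$ and $a'=aS\Gamma$. While $|a|^2\le1-\epsilon$, we have $S\succeq\sigma I$ with $\sigma=\epsilon(\ell_1-\ell_2)$. Then

$$(aSa^\top)'=2\gamma_R|aS|^2-aB'a^\top\ge\big(2\gamma_R\sigma-\|B'\|/\sigma\big)\,aSa^\top .$$

The quantity $aSa^\top$ starts above $\sigma a_0^2$ and is bounded. Since $\int\|B'\|\le C$, this period has bounded length. ∎

By (5), (6) and Gronwall's inequality, $\chi_n$ follows this flow up to $o(1)$ on every interval of bounded length in $\tau=\alpha n$.

### Escape from vanishing overlap

Put $\omega=\gamma_R(\sqrt\lambda-1)^2$, the limit of $\gamma_R(\ell_1-\ell_2)$, and $M=\lceil3\log N/(\alpha\omega)\rceil$. Call a run *trapped* if $|\langle v,\chi_n\rangle|\le a_0$ for all $n\le M$. We show that trapping has vanishing probability. The constants below are chosen in the order $\eta,L,K_1,K_2,a_0,\alpha_0$.

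**A trapped frame is an approximate eigenvector.** We claim that a trapped run satisfies

$$|\gamma|\,b(\chi_n)\le\omega/100\qquad\text{for }n_1:=\lceil L/\alpha\rceil\le n\le M.\tag{12}$$

In case (a), take $L=1$. For small $a_0$ we have $b\le|Y\chi|\le3\sqrt\lambda$, and (12) follows from the definition of $\Delta_*$.

In case (b), let $\Delta\chi=\chi_{n+1}-\chi_n$. The constraints on frames make ${\rm Re}\,\chi^*\Delta\chi$ and $\chi^\top\Delta\chi$ of order $|\Delta\chi|^2$. Therefore

$$\mathcal E_{n+1}-\mathcal E_n=2\,{\rm Re}\,r^*\Delta\chi+O(|\Delta\chi|^2)\ge\alpha\gamma_R|r|^2-C\alpha\varepsilon_n^2 .\tag{13}$$

By (6), the total decrease of $\mathcal E$ up to time $M$ is at most $C\alpha+C\alpha^2\log N$. This is below $\eta$ if $\alpha_0$ is small. Lemma 4(1) now gives $\mathcal E_n\ge\ell_2-3\eta$ on $[n_1,M]$. The spectral decomposition of $Y$ yields

$$b^2\le|(Y-\ell_2)\chi|^2\le C(\eta+a_0^2),$$

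which proves (12) for small $\eta$ and $a_0$.

**Two trapped runs start very close together.** Write $u=v\sin\theta+u^\perp\cos\theta$, with $u^\perp$ a unit vector orthogonal to $v$. Condition on the observations and on $u^\perp$. The density of $\theta$ is at most $C\sqrt N$, and $|\theta|\le N^{-1/3}$ w.h.p.

Take two such values $\theta,\theta'$ for which Proposition 2 and Lemma 4 hold and the run is trapped. It suffices to show that $\Delta\theta:=|\theta-\theta'|\le1/N$.

Up to time $t_0$, the first two derivatives of the iterates in $u$ are bounded by a power of $1/\alpha$. So the two runs have the same $t_0$, and Proposition 2(3) controls their difference. Let $d,\Delta\vartheta,\Delta Z$ be the differences of their variables in (5). Split $d=d_1v+d_\perp$ with $d_\perp\perp v$. At $n=0$,

$$|d|\le C\Delta\theta,\qquad|d_1|\ge\Delta\theta/3,\qquad\Delta\vartheta=0,\qquad|\Delta Z|\le C\alpha\Delta\theta.$$

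The difference of the two vector fields is

$$V(\chi+d)-V(\chi)=\gamma\big[(Y-\mathcal E)d-D\bar d-(\Delta\mathcal E)\chi-(\Delta D)\bar\chi\big]+O(|d|^2).$$

The constraints on frames give $|\Delta\mathcal E|,|\Delta D|\le2b|d|+O(|d|^2)$. Put

$$\omega_n=\gamma_R(\ell_1-\mathcal E_n),\qquad\mathcal R=(a_0+|d|+\varepsilon)(|d|+|\Delta\vartheta|)+|\Delta Z|,$$

where $\varepsilon=o(1)$ bounds $\varepsilon_n$ for both runs. Trapping gives $\mathcal E_n\le\ell_2+Ca_0^2$, so $\omega_n\ge0.9\,\omega$. From (5) we obtain

$$\begin{aligned}|d_1^+|&\ge\big(1+\alpha(\omega_n-|\gamma|b)\big)|d_1|-C\alpha\mathcal R,\\|d_\perp^+|&\le\big(1+\alpha(\omega_n-0.9\,\omega)\big)|d_\perp|+5\alpha|\gamma|b\,|d|+C\alpha\mathcal R,\\|\Delta\vartheta^+|&\le|\Delta\vartheta|+C\alpha|d|+C|\Delta Z|,\\|\Delta Z^+|&\le\rho|\Delta Z|+C\alpha\varepsilon(|d|+|\Delta\vartheta|).\end{aligned}\tag{14}$$

For $n\le n_1$ we use only $b\le C$. Gronwall's inequality gives

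$$|d|+|\Delta\vartheta|\le C_L\Delta\theta,\qquad|\Delta Z|\le(C\rho^n+o(1))\,\alpha\Delta\theta.$$

Hence $\mathcal R\le C_L(a_0+o(1))\Delta\theta$. For small $a_0$, the first line of (14) gives $|d_1|\ge\Delta\theta/C_L'$ at time $n_1$. So at that time

$$|d_\perp|\le K_1|d_1|,\qquad|\Delta\vartheta|\le K_2|d_1|,\qquad|\Delta Z|\le\alpha|d_1|,\tag{15}$$

with $K_1,K_2\ge1$ independent of $a_0$ and $\alpha$. Enlarge $K_2$ to a large multiple of $K_1/\omega$.

Suppose (15) holds at some $n\in[n_1,M)$. Both runs are trapped, so $|d|\le2K_1|d_1|\le4K_1a_0$. For small $a_0$ and $\alpha$ this gives $C\mathcal R\le0.01\,\omega|d_1|$. By (12) and (14),

$$|d_1^+|\ge\big(1+\alpha(\omega_n-0.02\,\omega)\big)|d_1|,\qquad|d_\perp^+|\le K_1\big(1+\alpha(\omega_n-0.79\,\omega)\big)|d_1|.$$

Also $|\Delta\vartheta^+|\le(K_2+C\alpha K_1)|d_1|$ and $|\Delta Z^+|\le(\rho+o(1))\alpha|d_1|$. Thus (15) holds at $n+1$, and $|d_1|$ grows by a factor of at least $1+0.8\,\alpha\omega$.

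At time $M$ this gives $2a_0\ge|d_1|\ge N^2\Delta\theta$ for large $N$. Hence $\Delta\theta\le1/N$, and the probability of trapping tends to zero.

### End of the proof of Theorem 1

W.h.p. $|\langle v,\chi_n\rangle|>a_0$ for some $n\le M$. By Lemma 4(2), $O(1/\alpha)$ steps later we have $|Pv|^2\ge1-2\epsilon$. Then

$$|Px^*|\ge|\langle Pv,x^*\rangle|\ge\sqrt{1-\Delta_2}-\sqrt{2\epsilon}-o(1).$$

During the next full turn the plane moves by $o(1)$, while $x_t$ advances by the angle $\varphi+o(1)$ every two steps. One of these iterates is therefore within angle $\varphi$ of $Px^*$. Since $\cos\varphi>0.99$, a small $\epsilon$ gives the stated overlap. The bound on the norms follows from Proposition 2(1) and (6). This proves (a) and (b).

In case (c), let $o(1)$ refer to $N\to\infty$ followed by $\alpha_0\to0$. The learning rate is constant until time $\alpha_0^{-5/2}\gg t_0$, so Proposition 2 is unchanged. Afterwards its relative change per step is $O(1/t)$, which is absorbed in $\varepsilon_n$. Hence (5) and (13)–(15) hold with $\alpha_t$ in place of $\alpha$.

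By (13), the decrease of $\mathcal E$ over all times is now at most

$$C\alpha_0+C\sum_t\alpha_t^3=O(\sqrt{\alpha_0}).$$

So (12) holds for as long as the run is trapped. Define $M$ as the first time at which the sum of the learning rates over double steps reaches $3\log N/\omega$. Then $M=O((\log N)^{5/3})$, and the rest of the proof applies unchanged. ∎

## Conclusions and broader impact

Nesterov acceleration can recover the signal in the whole region between the predicted gradient-flow threshold (1) and the AMP threshold. Just past the edge of stability of the spherical penalty, its look-ahead turns a radial oscillation into a rotation. The plane of that rotation responds, at leading order, only to the matrix.

The result has four limits.

- The cancellation of the tensor needs odd $p$. This includes the case $p=3$ of the phase diagram in [6].
- Whether a constant learning rate independent of $N$ reaches every $\Delta_2<1$ remains open.
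- Theorem 1 bounds a hitting time for partial recovery, at essentially the overlap of the top eigenvector of $Y$. The iterates keep rotating afterwards. For $\Delta_2\le0.17$ the overlap exceeds $0.9$, so it also meets the numerical success criterion of [6].
- Formula (1) is quoted for comparison and enters no proof. We make no claim about gradient descent with steps large enough to leave the neighbourhood of the sphere.

The work is mathematical and has no direct societal consequences that we can identify.

# Supplemental Material

## A The two cycles: proof of Lemma 1

Throughout this section $\alpha=0$ and $\beta_t=1$. We find the two cycles exactly and read the normal form off them.

**The collinear cycle.** Seek scalar iterates $x=m\pm\epsilon$ and $y=m\pm3\epsilon$ with alternating signs. The even and odd parts of $x^+=(1+\kappa)y-\kappa y^3$ give

$$m^2+27\epsilon^2=1,\qquad\epsilon^2=\frac{\delta}{36\kappa}.$$

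The two values of $c$ are $(m\mp\epsilon)/(m\pm3\epsilon)$. So $(\log c)^2\sim16\epsilon^2\sim2\delta/3$, and the product of the two values is $1+8\epsilon^2+O(\epsilon^4)$.

**The rotating cycle.** Identify the plane with $\mathbb C$. The iteration is $y_{t+1}=2c_ty_t-c_{t-1}y_{t-1}$. Seek a solution with $c_0=e^h$, $c_1=e^{-h}$ and $y_{t+2}=e^{i\varphi}y_t$. This requires

$$(1+c_1e^{-i\varphi})\,y_1=2c_0y_0,\qquad(e^{i\varphi}+c_0)\,y_0=2c_1y_1 .$$

These equations are compatible exactly when $\cos\varphi=2-\cosh h$. They then give $|y_1|^2=e^{3h}|y_0|^2$. The amplitude can be chosen so that $|y_t|^2=1+(1-c_t)/\kappa$ at both times exactly when

$$\kappa+1=\frac{\sinh(5h/2)}{\sinh(3h/2)}.$$

For small $\delta$ this has a solution, with $h^2\sim9\delta/10$, $\varphi\sim h$ and $w\sim h^2/4$.

**The normal form.** At $\delta=0$ the multipliers of $F$ at $G_0$ are $1/3$, $-1$ and $1$. By the centre manifold theorem with parameter [21], nearby orbits are exponentially shadowed by orbits on a smooth invariant surface. Since $w^+=c^2w$ with $c$ near $1$, an orbit has $w>0$ exactly when its shadow does.

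On this surface use the coordinates $h=\log c$ and $w$. Give $h$ weight 1, and give $w$ and $\delta$ weight 2. Remove the non-resonant terms of low weight by a change of coordinates that preserves $\{w=0\}$ and is the identity at leading weight. Then $F\circ F$ becomes

$$h\mapsto h(1+a_1\delta+a_2h^2+a_3w)+O_4,\qquad w\mapsto w(1+b_2h^2+b_3w+O_3),$$

where $O_k$ has weight at least $k$. There is no term $\delta w$, because $c=1$ at $G_0$ for every $\kappa$. The coefficients are fixed as follows.

- The negative root of (8) is $-1-9\delta/2+O(\delta^2)$, so $a_1=9$.
- Both cycles lie on the surface. The collinear one gives $a_2=-27/2$ and $b_2=1$.
- The rotating one then gives $a_3=14$ and $b_3=-4$.

On $w=0$ this is a supercritical period doubling, which proves part 1.

For $h\neq0$, put $h^2=\delta H$ and $w=\delta K$. On compact subsets of $\{H>0,K\ge0\}$, the map is an Euler step of size $\delta$ for

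$$H'=H(18-27H+28K),\qquad K'=K(H-4K).$$

The error is $O(\delta^{3/2})$ in $C^1$, and its second component is divisible by $K$.

This system has the hyperbolic sink $(H_*,K_*)=(9/10,9/40)$. Along its flow, the function $H-H_*\log H+28(K-K_*\log K)$ has derivative

$$-27(H-H_*)^2+56(H-H_*)(K-K_*)-112(K-K_*)^2 .$$

This form is negative definite, so the sink attracts the open quadrant. For small $\delta$, the map therefore has a linearly stable fixed point that attracts any prescribed compact subset of the quadrant. That fixed point is the rotating cycle, which proves part 2.

Finally, start near $(2/3,0)$ with $K>0$. While $K$ is below a small constant, $H$ stays near $2/3$ and $K$ grows by a factor of at least $1+\delta/2$ per step. The orbit thus enters a fixed compact subset of the open quadrant, which proves part 3. ∎

## B The exceptional values are discrete

Fix $\kappa_0>2/3$. For complex $\kappa$ near $\kappa_0$, the roots of (8) and the coordinates $\zeta^\pm$ are analytic in $\kappa$. Take a large time $t_*$, and treat the $O(1/t)$ part of the coefficients of (4) as a perturbation.

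Apply variation of constants, summing the stable coordinate forward from $t_*$ and the unstable one backward from infinity. This defines a contraction in the norm $\sup_{t\ge t_*}t^{-4}|\zeta_t|$. Hence a solution is $O(t^4)$ exactly when $\zeta^+_{t_*}$ equals a certain affine function of $\zeta^-_{t_*}$, with coefficients analytic in $\kappa$.

The vector $\bar\zeta_{t_*}$ is polynomial in $\kappa$. So the exceptional set is locally the zero set of an analytic function. By connectedness, it is either discrete or all of $(2/3,\infty)$.

It remains to find one value that is not exceptional. Let $\kappa$ be large. Then $\bar\xi_1=0$ and $|\bar\xi_2|=|Q''(1)-\kappa Q'(1)|\ge\kappa Q'(1)/2$. Whenever $|\bar\xi_t|\ge|\bar\xi_{t-1}|$, we have $|\bar\eta_t|\ge|\bar\xi_t|$. By induction, for $t\ge2$,

$$|\bar\xi_{t+1}|\ge(2\kappa-1)|\bar\xi_t|-C\kappa t^4\ge\kappa|\bar\xi_t|,$$

with $C$ independent of $\kappa$. The solution grows exponentially, so this $\kappa$ is not exceptional. ∎

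## C The lower bound: proof of Theorem 2

**The posterior given the matrix.** Given $Y$, the signal has density proportional to $\exp(N\langle x,Yx\rangle/2)$ on the sphere. In the eigenbasis of $Y$, its second-moment matrix is diagonal, with entries $\pi_i$ summing to one. Integration by parts along rotations of the coordinate plane $(1,j)$ gives

$$\pi_1-\pi_j=N(\ell_1-\ell_j)\,\mathbb E[x_1^2x_j^2\mid Y]\ge0 .$$

Divide by $N(\ell_1-\ell_j)$ and sum over the indices with $\ell_j\le\ell_1-\eta$. This gives

$$\pi_1\ge\pi_1\Sigma-\frac1{N\eta},\qquad\Sigma=\frac1N\sum_{\ell_j\le\ell_1-\eta}\frac1{\ell_1-\ell_j}.$$

As $N\to\infty$ and then $\eta\to0$, we have

$$\Sigma\to\int\frac{\rho_{\rm sc}(d\ell)}{2\sqrt\lambda-\ell}=\lambda^{-1/2}>1.$$

Hence $\max_i\pi_i\le C/N$ w.h.p.

**The tensor queries.** Let $M$ be the number of queries plus one. Choose $\epsilon_N$ with $M/N\ll\epsilon_N\ll N^{-1/(p-1)}$. Let $\Pi$ project on the span of the query points and the output.

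Suppose first that the tensor carries no spike. Then $\Pi$ is independent of $x^*$ given $Y$. By the bound on the $\pi_i$ and Markov's inequality, $|\Pi x^*|^2\le\epsilon_N$ w.h.p.

Now condition on $x^*$, $Y$ and the random seed. Stop the algorithm as soon as it proposes a query or an output that would violate this inequality, and do not answer that query.

Up to the stop, the answers reveal adaptively chosen orthonormal coordinates of $T$. These lie in the span of the symmetrizations of $z\otimes y^{\otimes(p-1)}$, with $z$ arbitrary and $y$ an answered query. Such tensors have at most one factor outside the span of the answered queries. So the projection of $(x^*)^{\otimes p}$ on them has squared norm at most $p\,\epsilon_N^{p-1}$.

Each coordinate has noise variance $p/(N\Delta_p)$. By the chain rule, the relative entropy between the stopped transcripts with and without the tensor spike is at most

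$$\frac{N\epsilon_N^{p-1}}{2\Delta_p}\to0 .$$

By Pinsker's inequality, w.h.p. the algorithm is not stopped in the spiked model either. On that event, $\langle\hat x,x^*\rangle^2\le\epsilon_N$. ∎
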